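\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\capa}{\operatorname{cap}}

\title{Pointwise estimates and exponential laws in metastable systems via a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, Bovier and Ioffe proved that, in stochastic Ising models with a good coarse graining, the mean metastable exit time hardly depends on the microscopic starting point. We give a short proof. A bijection between trajectories yields a crude Harnack inequality. One application of it gives the theorem, with a better error term and without reversibility. The same estimate leads to the exponential law in the random field Curie--Weiss model.
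\end{abstract}

\section{Introduction}

\subsection{The problem}

A metastable Markov chain stays near one part, $A$, of its state space for a long time before it moves to another part, $B$. If the chain is reversible with respect to $\mu$, potential theory \cite{BEGK,BdH} expresses the mean of this time through the equilibrium potential and the capacity:
\begin{equation}\label{mean}
\E_\rho\tau_B=\frac{\mu(h_{A,B})}{\capa(A,B)}.
\end{equation}
The initial law $\rho$ cannot be chosen freely: it is the last exit biased distribution on $A$. This does no harm when $A$ is a point, or when a symmetry reduces it to one. For the random field Curie--Weiss (RFCW) model with continuously distributed fields, the right-hand side was computed in \cite{BBI09}, but there is no such symmetry.

Bianchi, Bovier and Ioffe \cite{BBI12} showed, for a class of models containing this one, that $\E_\sigma\tau_B$ is nevertheless almost constant on $A$. They adapt a coupling of Levin, Luczak and Peres \cite{LLP}. With $N$ spins, one coupling attempt succeeds only with probability $e^{-\epsilon N}$, so the attempts are repeated. This calls for auxiliary coins that separate success from the path being sampled, a decomposition of the trajectory into cycles, and bounds on the remaining bias. The exponential law is then derived from a renewal equation for a Perron--Frobenius measure. The closest later work known to us is that of Schlichting and Slowik \cite{SS}. They use the same coupling to obtain rough regularity of harmonic functions, while their result on mean hitting times concerns the initial law in \eqref{mean}.

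We show that a single comparison of trajectories is enough. Let $S\subset A$ be a level set of the coarse graining, and let $u(\sigma)=\E_\sigma\tau_B$, with $u=0$ on $B$. The function
\begin{equation}\label{idea}
\frac{u}{\min_S u}-h_{S,B}
\end{equation}
is nonnegative and has a zero in $S$. By metastability, it is also harmonic off $B$ up to an error of order $e^{-CN}$. A Harnack inequality with a constant as poor as $e^{\epsilon N}$ therefore makes it exponentially small on all of $S$.

Applying a Harnack inequality to a solution minus its infimum is a classical device in elliptic theory \cite{Moser}, and the corresponding flatness for diffusions is known as exponential leveling \cite{Day}. Our Harnack inequality is of the same kind as the regularity estimate of \cite{SS}. Its proof takes the matching of opposite discrepancies from \cite{LLP}. From \cite{BBI12} it takes the observation that only $O(N)$ updates have to be paid for. What we add is the use of \eqref{idea}, which removes the iteration and lets a bijection replace the coupling.

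The setting and results are stated below, and Section~\ref{S2} describes the RFCW model. Section~\ref{S3} contains the whole proof of the main result, Theorem~\ref{T1}, and does not depend on Section~\ref{S2}. The exponential law is proved in Section~\ref{S4}.

\subsection{Setting}\label{setting}

Let $X_t$ be a Markov chain on $\{-1,1\}^N$. At each step a site $x$ is chosen uniformly, and its spin is set to $\pm1$ with probability $p_x^\pm(\sigma)$, where $\sigma$ is the current configuration. We assume that
\[
p_x^\pm(\sigma)\ge\kappa
\]
for a constant $\kappa\in(0,1/2]$. We write $P$ for the transition operator, $L=1-P$, and $\sigma^x$ for $\sigma$ with the spin at $x$ flipped. Let $\tau_D=\min\{t>0:X_t\in D\}$. For disjoint sets $S,B$, the equilibrium potential $h_{S,B}$ equals $1$ on $S$, $0$ on $B$, and $\PP_\sigma[\tau_S<\tau_B]$ elsewhere. Thus $Lh_{S,B}$ vanishes off $S\cup B$ and equals $\PP_\sigma[\tau_B<\tau_S]$ at $\sigma\in S$.

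For each $n$ we are given a partition of the sites into \emph{blocks}. A \emph{cell} is the set of all configurations with a prescribed magnetization in each block. We assume that there are numbers $\nu=\nu(n)\to0$ such that, whenever $\sigma$ and $\eta$ lie in the same cell:
\begin{itemize}
\item[(A.1)] if $x,y$ are in the same block and $\eta_x=\sigma_y$, then $p_x^\pm(\eta)\le e^{\nu}p_y^\pm(\sigma)$;
\item[(A.2)] if $\eta_x=\sigma_x$, then $p_x^\pm(\eta)=p_x^\pm(\sigma)$.
\end{itemize}
Finally, $A$ and $B$ are disjoint nonempty unions of cells. Metastability is expressed by the recurrence condition
\begin{equation}\label{rec}
\PP_\sigma[\tau_B<\tau_S]\le q\equiv a_ne^{-CN}
\qquad\text{for all $\sigma\in A$ and all cells $S\subset A$},
\end{equation}
with $C>0$ and $a_n<\infty$. In all asymptotic statements $n$ is fixed and $N\to\infty$.

These assumptions follow from those of \cite{BBI12}, where $\kappa$ is called $1-\alpha$. Condition (A.2) is unchanged. Condition (A.1) there says that a transition probability agrees, up to a factor $1\pm\varepsilon(n)$, with a quantity depending only on the two cells involved. Since $\eta^x$ and $\sigma^y$ lie in the same cell, this gives $|p_x^\pm(\eta)-p_y^\pm(\sigma)|\le2\varepsilon(n)$, and hence our (A.1) with $\nu=2\varepsilon(n)/\kappa$. In \cite{BBI12} the partitions are nested and \eqref{rec} is assumed for all $n\ge n_0$. We need it for only one large $n$.

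\subsection{Main results}

\begin{theorem}\label{T1}
Let $0<\gamma<C$. There is an $n_1$, depending only on $\gamma$, $\kappa$ and $\nu(\cdot)$, such that if \eqref{rec} holds for some $n\ge n_1$, then for all large $N$,
\[
\max_{\sigma,\eta\in A}\left|\frac{\E_\sigma\tau_B}{\E_\eta\tau_B}-1\right|\le e^{-(C-\gamma)N}.
\]
\end{theorem}

The case $\gamma=C/2$ gives Theorem~1.1 of \cite{BBI12}. We do not assume reversibility.

\begin{theorem}\label{T2}
In the RFCW model, let the valley $V$ and the target $B$ be as in Section~\ref{model}. Suppose that \eqref{rec} holds for some $n$ that is large enough in terms of $C$, and that $A$ contains a cell whose magnetization stays in a compact subset of $V$. Then, for all $t\ge0$,
\[
\max_{\sigma\in A}\bigl|\PP_\sigma[\tau_B/\E_\sigma\tau_B>t]-e^{-t}\bigr|\to0.
\]
\end{theorem}

\begin{remark}
Theorem~1.2 of \cite{BBI12} is worded for any $A,B$ satisfying \eqref{rec}, but its proof concerns the passage from a local minimum of the free energy to the deeper minima. We treat that situation, and make explicit in \eqref{notrap} that the other accessible wells must have negligible weight. Some such restriction is necessary, as the example at the end of Section~\ref{S2} shows.
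\end{remark}

\section{The random field Curie--Weiss model}\label{S2}

\subsection{The model and its free energy}\label{model}

Let $h_1,h_2,\dots$ be bounded i.i.d.\ random variables and let $\beta>0$. The Gibbs measure $\mu$ is proportional to $e^{-\beta H_N}$, where
\[
H_N(\sigma)=-\frac N2m_N(\sigma)^2-\sum_xh_x\sigma_x,\qquad m_N(\sigma)=\frac1N\sum_x\sigma_x.
\]
We call the values of $m_N$ \emph{levels}. Put $Q(m)=\mu(m_N=m)$ and $\mu_m=\mu(\,\cdot\mid m_N=m)$. We use the standard equilibrium estimate (see \cite{APZ} and \cite[Section~1.1]{BBI09}) that, almost surely and uniformly over the levels,
\begin{equation}\label{ld}
Q(m)=e^{-NF(m)+o(N)},\qquad F(m)=I(m)-\beta m^2/2+\mathrm{const}.
\end{equation}
Here $I$ is the Legendre transform of $t\mapsto\E\ln\cosh(t+\beta h_1)$, and $\min F=0$. We fix a realization of the fields for which \eqref{ld} holds.

The function $F$ is continuous on $[-1,1]$ and analytic inside, and $F'(m)\to\pm\infty$ as $m\to\pm1$. So it has finitely many critical points. The \emph{well} of a local minimum is the set of points from which $F$ decreases monotonically to it. The wells cover $[-1,1]$.

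Let $m^*$ be a local minimum and $M$ a nonempty set of other local minima. The target is $B=\{m_N\in M_N\}$, where $M_N$ is a set of levels converging to $M$. Writing $[m,m']$ for the interval between two points in either order, set
\[
\Phi=\min_{m\in M}\max_{[m^*,m]}F,\qquad\Delta=\Phi-F(m^*)>0.
\]
The \emph{valley} $V$ is the component of $\{F<\Phi\}$ containing $m^*$. Let $W$ be the union of the wells of those minima outside $V\cup M$ that $M$ does not separate from $m^*$. We assume that
\begin{equation}\label{notrap}
Q(W)=o(Q(V)).
\end{equation}
For a double well, $W$ is empty. In general, \eqref{notrap} follows from \eqref{ld} if $M$ contains all other minima that are at least as deep as $m^*$.

\subsection{Coarse graining}

Divide the range of the fields into $n$ intervals of length $O(1/n)$. Two sites belong to the same block if their fields lie in the same interval. We allow any $\mu$-reversible dynamics that fits Section~\ref{setting} with these blocks. The heat bath dynamics does, because its flip probability is a positive Lipschitz function, smaller than one, of the bounded quantity
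\[
H_N(\sigma^x)-H_N(\sigma)=2\sigma_x\bigl(m_N(\sigma)+h_x\bigr)-2/N.
\]
So does the Metropolis dynamics once its flip probabilities are halved. Halving only replaces $\tau_B$ by a sum of $\tau_B$ independent geometric variables of mean $2$, so the results carry over to the usual Metropolis chain.

\subsection{Local recurrence}

Let $S^*$ be a cell at the bottom of the well of $m^*$. By this we mean that its magnetization tends to $m^*$ and that $\mu(S^*)=e^{-NF(m^*)+o(N)}$. Such cells exist because the number of cells is polynomial in $N$. Let $A_\delta$ be the set of configurations within Hamming distance $\delta N$ of $S^*$. It is a union of cells.

\begin{lemma}\label{Lrec}
There is a $\delta>0$ such that, for every large $n$, the set $A=A_\delta$ satisfies \eqref{rec} with $C=\Delta/5$ for all large $N$.
\end{lemma}

Thus Theorems~\ref{T1} and~\ref{T2} apply to the sets considered in \cite{BBI12}. The lemma is not used in their proofs. To keep the paper self-contained, we prove it in Section~\ref{last}.

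\begin{remark}
Condition \eqref{rec} alone does not imply the exponential law. Take $\beta>1$ and a small constant positive field, so that $m_N(X_t)$ is a birth and death chain. Let $m_-<z<m_+$ be the critical points of $F$; then $F(m_+)<F(m_-)$. Let $A$ be the cell with magnetization closest to $m_-$. Let $B=\{m_N\le m_0\}$, where $m_0<m_-$ and $F(m_0)<F(z)$. The usual birth and death formulas give \eqref{rec} and $\E_\sigma\tau_B=e^{N(F(m_0)-F(m_+))+o(N)}$ on $A$. They also give $\tau_B\le e^{N(F(m_0)-F(m_-))+o(N)}$ with probability tending to one. Hence $\tau_B/\E_\sigma\tau_B\to0$ in probability.
\end{remark}

\section{The pointwise estimate}\label{S3}

\subsection{Switching trajectories}

Fix $\eta$ and $\sigma$ in the same cell. In each block there are as many sites with $(\eta_x,\sigma_x)=(+,-)$ as with $(\eta_x,\sigma_x)=(-,+)$. Match the former with the latter, once and for all. Then $\sigma$ is obtained from $\eta$ by exchanging the two spins of every pair. Along a trajectory started at $\eta$ or at $\sigma$, call a pair \emph{open} until one of its spins has been flipped.

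A \emph{history} $\omega$ is a finite list of updates $(x,v)$, each meaning that site $x$ is chosen and given the value $v$. For a history run from $\eta$, let $R(\omega)$ be the number of updates made at a pair that is open just before the update. Let $\omega'$ be the history in which each of these updates is moved to the other site of the pair, with the same value $v$.

\begin{lemma}\label{Lswitch}
Run $\omega$ from $\eta$ and $\omega'$ from $\sigma$. At every time the same pairs are open in both trajectories, and the two configurations differ exactly by exchanging the spins of each open pair. The map $\omega\mapsto\omega'$ is a bijection, and
\[
\PP_\eta[\omega]\le e^{\nu R(\omega)}\,\PP_\sigma[\omega'].
\]
\end{lemma}

\begin{proof}
We use induction on time. The induction hypothesis implies that the two current configurations lie in the same cell. An update outside the open pairs has the same effect on both, and the same probability by (A.2).

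An open pair carries spins $(v,-v)$ in one configuration and $(-v,v)$ in the other, and the two updated sites carry the same spin, say $v$. Either nothing changes, or the pair closes and becomes $(-v,-v)$ in both. By (A.1), the two probabilities differ by a factor of at most $e^\nu$.

Since the open pairs agree, the same rule applied from $\sigma$ recovers $\omega$ from $\omega'$.
\end{proof}

\subsection{A Harnack inequality}

\begin{lemma}\label{Lharnack}
Let $D$ be a union of cells. Let $f\ge0$ be constant on each cell in $D$ and satisfy $|Lf|\le b$ off $D$. Then, for $\sigma,\eta$ in the same cell and every integer $r\ge0$,
\[
f(\eta)\le e^{\nu r}\bigl(f(\sigma)+bN^2/\kappa\bigr)+2^Ne^{-\kappa r/2}\max f.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the first time $t\ge0$ at which $X_t\in D$ or no pair is open. There are at most $N/2$ pairs, and at each step a given open pair closes with probability at least $2\kappa/N$. So $\theta$ has mean at most $N^2/(4\kappa)$, and optional stopping gives
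\begin{equation}\label{h1}
|\E_\xi f(X_\theta)-f(\xi)|\le bN^2/(4\kappa),\qquad\xi\in\{\eta,\sigma\}.
\end{equation}
The bijection of Lemma~\ref{Lswitch} maps histories stopped at $\theta$ to histories stopped at $\theta$. It preserves $f(X_\theta)$, because the two end points either coincide or lie in the same cell of $D$. With $R$ counted up to time $\theta$, we obtain
\begin{equation}\label{h2}
\E_\eta f(X_\theta)\le e^{\nu r}\,\E_\sigma f(X_\theta)+\PP_\eta[R>r]\max f.
\end{equation}
Each update counted by $R$ closes a pair with conditional probability at least $\kappa$, and fewer than $N$ of them can do so. Hence, if $Y$ is binomial with parameters $r$ and $\kappa$,
\[
\PP_\eta[R>r]\le\PP[Y\le N]\le2^N\,\E\,2^{-Y}=2^N(1-\kappa/2)^r\le2^Ne^{-\kappa r/2}.
\]
Together with \eqref{h1} and \eqref{h2}, this proves the lemma.
\end{proof}

\subsection{The minimum principle and proof of Theorem~\ref{T1}}

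Let $u(\sigma)=\E_\sigma\tau_B$ off $B$ and $u=0$ on $B$, so that $Lu=1$ off $B$. It costs nothing to treat a more general right-hand side, which we will need for the Laplace transform. Put
\[
K=\lceil(2/\kappa)\ln(4e/\kappa)\rceil,\qquad\epsilon_N=2\kappa^{-1}N^2e^{K\nu N}q.
\]

\begin{proposition}\label{Pflat}
Assume \eqref{rec}. If $w=0$ on $B$ and $0\le Lw\le1$ off $B$, then
\[
w(\eta)-w(\sigma)\le\epsilon_N\,u(\eta)\qquad\text{for all }\sigma,\eta\in A.
\]
\end{proposition}

\begin{proof}
Let $S$ be the cell of $\eta$, and put $b=q\,u(\eta)$. We begin with two crude bounds,
\begin{equation}\label{crude}
b\ge1,\qquad\max u\le(2e/\kappa)^N.
\end{equation}
The first holds because each visit to $S$ is the last one before $\tau_B$ with conditional probability at most $q$. For the second, a given configuration at Hamming distance $d$ is reached in $d$ steps with probability at least $d!\,(\kappa/N)^d\ge N!\,(\kappa/N)^N\ge(\kappa/e)^N$. Hence $u\le N(e/\kappa)^N$.

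By the minimum principle, $0\le w\le u$. Let $w$ attain its minimum over $S$ at $\xi$, so that $w(\xi)\le u(\eta)$, and set
\[
f=w-w(\xi)\,h_{S,B}.
\]
Then $f\ge0$ on $S$, $f=0$ on $B$, and $Lf\ge0$ elsewhere. By the minimum principle again, $f\ge0$ everywhere. Moreover $f(\xi)=0$ and $f\le u$. Off $B$ we have $-q\,w(\xi)\le Lf\le1$, and so $|Lf|\le b$.

Apply Lemma~\ref{Lharnack} to $\eta$ and $\xi$, with $D=B$ and $r=KN$. By \eqref{crude} and the choice of $K$, its last term is at most $1\le b$. Thus
\[
w(\eta)-w(\xi)=f(\eta)\le b\,\kappa^{-1}N^2e^{K\nu N}+b.
\]
For $\sigma\in A$, the inequalities $f(\sigma)\ge0$ and $h_{S,B}(\sigma)\ge1-q$ give
\[
w(\xi)-w(\sigma)\le q\,w(\xi)\le b.
\]
Add the last two displays and use $\kappa^{-1}\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $n_1$ so that $K\nu(n)<\gamma$ for $n\ge n_1$. Then $\epsilon_N=o(e^{-(C-\gamma)N})$. Proposition~\ref{Pflat} with $w=u$, applied to $(\sigma,\eta)$ and to $(\eta,\sigma)$, gives
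\[
1-\epsilon_N\le u(\sigma)/u(\eta)\le(1-\epsilon_N)^{-1}.\qedhere
\]
\end{proof}

\section{The exponential distribution for the RFCW}\label{S4}

We now use reversibility. Write $\mu(f)$ for the mean of $f$, and let
\[
\EE(f)=\mu(fLf)=\frac1{2N}\sum_{\sigma,x}\mu(\sigma)\,p_x^{-\sigma_x}(\sigma)\bigl(f(\sigma^x)-f(\sigma)\bigr)^2
\]
be the Dirichlet form.

\subsection{Convergence of the Laplace transform}

As in the resolvent approach of Landim, Marcondes and Seo \cite{LMS}, we show that the solution of a resolvent equation is almost constant on $A$, and then identify the constant.

Let $S\subset A$ be the cell in the hypothesis of Theorem~\ref{T2}, and put $h=h_{S,B}$. Then
\begin{equation}\label{cap1}
\capa\equiv\EE(h)=\sum_{\sigma\in S}\mu(\sigma)\PP_\sigma[\tau_B<\tau_S]\le q\,\mu(S).
\end{equation}
Let $\rho$ be the probability measure on $S$ proportional to the terms of this sum. Since $L$ is symmetric,
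\begin{equation}\label{green}
\rho(w)=\mu(h\,Lw)/\capa\qquad\text{whenever $w=0$ on $B$}.
\end{equation}
The free energy landscape enters only through the next lemma, which is proved in Section~\ref{last}.

\begin{lemma}\label{Lvalley}
If $0\le g\le h$, $g=1$ on $S$ and $\EE(g)=O(\capa)$, then $\mu(h(1-g))=o(\mu(h))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $n$ with $K\nu(n)<C$, so that $\epsilon_N\to0$. By \eqref{green}, $T\equiv\mu(h)/\capa$ equals $\rho(u)$. By Proposition~\ref{Pflat}, $u=(1+o(1))T$ uniformly on $A$, and $T\to\infty$ by \eqref{crude}.

Fix $\lambda>0$ and put $\ell=\lambda/T$. Let $w(\sigma)=1-\E_\sigma(1+\ell)^{-\tau_B}$ off $B$, and $w=0$ on $B$. Then $Lw=\ell(1-w)$ off $B$. Proposition~\ref{Pflat}, applied to $w/\ell$, shows that $w=\rho(w)+o(1)$ uniformly on $A$.

To find $\rho(w)$, let $g=h$ on $S\cup B$, and elsewhere let
\[
g(\sigma)=\E_\sigma\bigl[(1+\ell)^{-\tau_S};\,\tau_S<\tau_B\bigr].
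\]
The strong Markov property gives $w\ge g\min_Sw$ and $1-w\ge g\min_S(1-w)$. Hence, uniformly on the whole state space,
\begin{equation}\label{wg}
|w-\rho(w)|\le1-g+o(1).
\end{equation}
Since $(L+\ell)g=0$ off $S\cup B$, the function $g$ minimizes $\EE(f)+\ell\mu(f^2)$ among all $f$ that agree with $h$ on $S\cup B$. So $\EE(g)\le\capa+\ell\mu(h)=(1+\lambda)\capa$, and Lemma~\ref{Lvalley} applies. With \eqref{green} and \eqref{wg}, it yields
\[
\rho(w)=\lambda\,\frac{\mu(h(1-w))}{\mu(h)}=\lambda\bigl(1-\rho(w)\bigr)+o(1).
\]
Therefore $\E_\sigma(1+\lambda/T)^{-\tau_B}\to1/(1+\lambda)$, uniformly in $\sigma\in A$. As $T\ln(1+\lambda/T)\to\lambda$, the continuity theorem for Laplace transforms completes the proof.
\end{proof}

\subsection{Two estimates on the Dirichlet form}

First, for every cell $S$ with magnetization in $V$,
\begin{equation}\label{cap2}
\EE(h_{S,B})\le e^{-N\Phi+o(N)}.
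\end{equation}
Indeed, let $z_-$ and $z_+$ maximize $F$ between $m^*$ and the nearest point of $M$ on the left and on the right, with $z_\pm=\pm\infty$ if there is no such point. Each finite $z_\pm$ has $F(z_\pm)\ge\Phi$. The indicator of $\{z_-<m_N<z_+\}$ is $1$ on $S$ and, for large $N$, $0$ on $B$. Its energy is at most $e^{-N\Phi+o(N)}$ by \eqref{ld}, and $h_{S,B}$ minimizes the energy under these boundary conditions.

The second estimate is a Poincar\'e inequality. Sharp inequalities on a single level are known \cite{Caputo}, but a polynomial constant is enough here. We obtain it from the complementary configuration argument of Jerrum and Sinclair \cite{JS}. Let $Q[m,m']$ be the minimum of $Q$ over the levels in $[m,m']$.

\begin{lemma}\label{Lpoincare}
If $f$ vanishes on a nonempty set $Z\subset\{m_N=m'\}$, then for every level $m$,
\[
\mu_m(f^2)\le\frac{N^{O(1)}\,\EE(f)}{\min\{\mu(Z),Q[m,m']\}}.
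\]
\end{lemma}

\begin{proof}
For levels $k,l$, let $d(k,l)^2$ be the mean of $(f(\sigma)-f(\eta))^2$, where $\sigma\sim\mu_k$ and $\eta\sim\mu_l$ are independent.

Suppose first that $l=k+2/N$, and condition on $\sigma+\eta$. This fixes the set of sites where $\sigma$ and $\eta$ differ, and the spins elsewhere. It also fixes $H_N(\sigma)+H_N(\eta)$, so each of $\sigma$ and $\eta$ is uniform among the compatible configurations of its level. Go from $\sigma$ to $\eta$ by flipping the differing spins alternately up and down, each kind in uniformly random order. The conditional law of this path is invariant under permutations of the differing sites. Its points therefore have alternately the conditional law of $\sigma$ and that of $\eta$.

The path has at most $N$ steps. The squared increment of $f$ along a step is bounded by $G(\xi)=\sum_x(f(\xi^x)-f(\xi))^2$, evaluated at either end point. By the Cauchy--Schwarz inequality,
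\[
d(k,l)^2\le N^2\min\{\mu_k(G),\mu_l(G)\}\le\frac{2N^3\,\EE(f)}{\kappa\max\{Q(k),Q(l)\}}.
\]
The triangle inequality for $d$ now gives $d(k,l)^2\le N^{O(1)}\EE(f)/Q[k,l]$ for all $k,l$. (If $k=l$, pass through a neighboring level.) It remains to note that
\[
\mu_{m'}(Z)\,\mu_{m'}(f^2)\le d(m',m')^2,\qquad\mu_m(f^2)\le2\mu_{m'}(f^2)+2d(m,m')^2.\qedhere
\]
\end{proof}

\subsection{Proofs of Lemmas~\ref{Lvalley} and~\ref{Lrec}}\label{last}

\begin{proof}[Proof of Lemma~\ref{Lvalley}]
Fix a compact interval $U\subset V$ containing the magnetization of $S$ and all points of $V$ where $F\le F(m^*)+\Delta/2$. By \eqref{ld}, $Q(U)=(1+o(1))Q(V)\ge e^{-NF(m^*)+o(N)}$.

Apply Lemma~\ref{Lpoincare} to $1-g$ with $Z=S$. By \eqref{cap1}, \eqref{cap2} and $\max_UF<\Phi$, we get $\mu_m((1-g)^2)=o(1)$ uniformly in $m\in U$. Hence $\mu(hg)\ge\mu(g^2)\ge(1-o(1))Q(U)$. It is thus enough to show that the levels $m\notin U$ contribute $o(Q(U))$ to $\mu(h)$. We sort them according to the well in which they lie.

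In the well of a minimum in $V$, a level $m\notin U$ has $F(m)\ge F(m^*)+\Delta/2$, so these levels are negligible. In the well of a minimum that $M$ separates from $m^*$, we have $h=0$ for large $N$. The levels in $W$ are negligible by \eqref{notrap}.

There remain the wells of the points of $M$. If $m$ lies in one of them, there is an $m'\in M_N$ with $Q[m,m']\ge e^{-o(N)}Q(m)$. We use the level sets of $h$, as in \cite{SS}. For $0<s\le1$, the function $h\wedge s$ vanishes on $B$, and
\[
\EE(h\wedge s)\le\mu\bigl((h\wedge s)Lh\bigr)=s\capa.
\]
Lemma~\ref{Lpoincare} with $Z=\{m_N=m'\}$, Chebyshev's inequality and \eqref{cap2} give
\[
Q(m)\,\mu_m(h\ge s)\le s^{-1}e^{-N\Phi+o(N)}.
\]
Integrate over $s\in[e^{-N\Phi},1]$, and use the trivial bound $1$ for smaller $s$. This yields $Q(m)\mu_m(h)\le e^{-N\Phi+o(N)}$, uniformly in $m$. The sum over these levels is again $o(Q(U))$.
\end{proof}

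\begin{proof}[Proof of Lemma~\ref{Lrec}]
Let $S'\subset A_{2\delta}$ be a cell. Permuting sites within blocks shows that every point of $S^*$ is within $2\delta N$ flips of $S'$. A flip changes $\mu$ by a factor of at most $1/\kappa$, so
\[
\mu(S')\ge\kappa^{2\delta N}\mu(S^*)\Big/\sum_{j\le2\delta N}\binom Nj\ge e^{-N(F(m^*)+\Delta/4)}
\]
for large $N$, provided $\delta$ is small, independently of $n$. We also take $\delta$ so small that $[m^*-5\delta,m^*+5\delta]$ lies in $V$ and in the well of $m^*$.

Fix a cell $S\subset A_\delta$ and let $f=1-h_{S,B}$. Let $m$ be the level of $S'$. Every level between those of $S$ and $S'$ contains a cell of $A_{2\delta}$. So Lemma~\ref{Lpoincare} with $Z=S$ and \eqref{cap2} give
\[
\min_{S'}f^2\le\frac{Q(m)}{\mu(S')}\,\mu_m(f^2)\le e^{N\Delta/4}\,e^{-3N\Delta/4+o(N)}.
\]
Apply Lemma~\ref{Lharnack} with $D=S\cup B$, $b=0$ and $r=K'N$, where the integer $K'$ satisfies $2e^{-\kappa K'/2}\le e^{-\Delta}$. If $K'\nu(n)<\Delta/20$, then for large $N$,
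\[
\max_{S'}f\le e^{K'\nu N-N\Delta/4+o(N)}+e^{-N\Delta}\le e^{-N\Delta/5}.
\]
Finally, for $\sigma\in A_\delta$ we have $\PP_\sigma[\tau_B<\tau_S]=Pf(\sigma)\le\max_{A_{2\delta}}f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APZ} J.~M.~G. Amaro de Matos, A.~E. Patrick and V.~A. Zagrebnov (1992). Random infinite-volume Gibbs states for the Curie--Weiss random field Ising model. \emph{J. Stat. Phys.} \textbf{66} 139--164.

\bibitem{BBI09} A. Bianchi, A. Bovier and D. Ioffe (2009). Sharp asymptotics for metastability in the random field Curie--Weiss model. \emph{Electron. J. Probab.} \textbf{14} 1541--1603.

\bibitem{BBI12} A. Bianchi, A. Bovier and D. Ioffe (2012). Pointwise estimates and exponential laws in metastable systems via coupling methods. \emph{Ann. Probab.} \textbf{40} 339--371. arXiv:0909.1242.

\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein (2001). Metastability in stochastic dynamics of disordered mean-field models. \emph{Probab. Theory Related Fields} \textbf{119} 99--161.

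\bibitem{BdH} A. Bovier and F. den Hollander (2015). \emph{Metastability: A Potential-Theoretic Approach}. Grundlehren der mathematischen Wissenschaften \textbf{351}. Springer.

\bibitem{Caputo} P. Caputo (2008). On the spectral gap of the Kac walk and other binary collision processes. \emph{ALEA} \textbf{4} 205--222.

\bibitem{Day} M.~V. Day (1982). Exponential leveling for stochastically perturbed dynamical systems. \emph{SIAM J. Math. Anal.} \textbf{13} 532--540.

\bibitem{JS} M. Jerrum and A. Sinclair (1989). Approximating the permanent. \emph{SIAM J. Comput.} \textbf{18} 1149--1178.

\bibitem{LMS} C. Landim, D. Marcondes and I. Seo (2021). A resolvent approach to metastability. arXiv:2102.00998.

\bibitem{LLP} D.~A. Levin, M.~J. Luczak and Y. Peres (2010). Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields} \textbf{146} 223--265.

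\bibitem{Moser} J. Moser (1961). On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} \textbf{14} 577--591.

\bibitem{SS} A. Schlichting and M. Slowik (2019). Poincar\'e and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities. \emph{Ann. Appl. Probab.} \textbf{29} 3438--3488.

\end{thebibliography}

\end{document}
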